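\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{\textbf{Duality for stochastic control problems:\\
A short proof by backward recursion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry-Labord\`ere, Litterer and Ren \cite{HLR} showed that the value of a
stochastic control problem with controlled drift and volatility is a limit of
penalized pathwise maximizations over finitely many deterministic controls. We
prove their theorem, under its original assumptions, from one finite backward
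recursion, It\^o's formula and Gronwall's lemma. The same argument covers
path-dependent and American payoffs.
\end{abstract}

\section{Introduction}

The value of a stochastic control problem is easy to bound from below, since it
suffices to simulate one admissible control. Upper bounds can be obtained by
duality. The controller is shown the whole path of the noise and is charged a
martingale penalty for this information. The idea was developed by Davis \&
Burstein \cite{DB} for diffusions with controlled drift (see also Diehl, Friz \&
Gassiat \cite{DFG}), and by Rogers \cite{R} in discrete time.
Henry-Labord\`ere, Litterer \& Ren \cite[Theorem 2.6]{HLR} allowed the
volatility to be controlled as well. They restricted the pathwise maximization
to a finite set of step functions and proved that the dual values converge to
the true value as this set is refined.

\bigskip

Their proof rests on two theorems of Krylov. One says that piecewise constant
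controls are nearly optimal \cite{K1}. The other provides smooth supersolutions
of the Hamilton--Jacobi--Bellman (HJB) equation close to the value function
\cite{K2}. These in turn rely on dynamic programming for controlled diffusions
and on regularity estimates for value functions. More recently, Bank \& de Feo
\cite{BdF} gave a brief proof of a related duality, with an essential supremum
over all controls. They take as a hypothesis that the value function is smooth
or can be approximated by smooth supersolutions, and refer to
\cite{K2,DFG}, among others, for the latter property.

\bigskip

The proof given here uses neither theorem. We write down one backward recursion
of Euler type, with a maximum over a finite set at each step. Its maximizers
define a piecewise constant control, and the gradient of its mollified solution
defines a penalty. The reward of this control nearly matches the upper bound
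given by this penalty, which proves both halves of the theorem at once. The HJB
equation, viscosity solutions, the dynamic programming principle in continuous
time and measurable selection theorems play no role. Beyond the well-posedness of
Lipschitz SDEs and basic martingale estimates, we need only the formulas of
Taylor and It\^o and Gronwall's lemma.

\bigskip

The recursion may evaluate the coefficients slightly away from the current
state, so that its defining inequality survives mollification. This is Krylov's
idea of ``shaking the coefficients'' \cite{K1,K2}. Its use for time-discrete
schemes in \cite[Section 5]{K1}, in Barles \& Jakobsen \cite{BJ} and in
Jakobsen, Picarelli \& Reisinger \cite{JPR} is the closest earlier work. The
weak duality argument, the gradient form of the penalty and the summation of
errors over the finite set of controls are taken from \cite{HLR}. Our
contribution is to take the penalty directly from the scheme, and to observe
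that no regularity theory is then needed. The solution of our recursion is only
bounded and Borel. It is mollified in space alone, and we never have to show
that it is close to its mollification.

\bigskip

Section \ref{sec:main} contains the complete proof in the Markovian setting.
In Section \ref{sec:ext} we obtain the other two duality theorems of \cite{HLR}
by small changes to the recursion, and remove their requirement that the
coefficients be independent of the state.

\section{Duality for European payoffs}\label{sec:main}

\subsection{Notations}

Fix $T>0$, and write $\Omega^j$ for the space of continuous paths
$[0,T]\to\R^j$ that start at $0$. Under the Wiener measure, the coordinate
process $B$ on $\Omega^m$ is a Brownian motion. We denote its filtration by
$(\mathcal F_t)$ and the expectation by $\E$.

Controls take values in a compact set $A\subset\R^k$. For each $h>0$ we are
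given a partition $0=t_0<\dots<t_n=T$ with $\Delta_i:=t_{i+1}-t_i\le h$, and a
finite $h$-net $N^h\subset A$, meaning that each point of $A$ lies within
distance $h$ of $N^h$. No relation between different values of $h$ is assumed.
We use the following sets.
\begin{itemize}
\item $\cA$ consists of the progressively measurable $A$-valued processes.
\item $\cA_h\subset\cA$ consists of those which are $N^h$-valued and constant on
each $[t_i,t_{i+1})$. Values at time $T$ are ignored.
\item $\cD_h$ is the finite set of deterministic elements of $\cA_h$.
\item $\cU$ consists of the bounded maps $\varphi:[0,T]\times\Omega^d\to\R^d$
which are progressively measurable for the coordinate filtration.
\end{itemize}
The letter $C$ stands for constants that depend only on the data of the
problem. Constants $C_\e$ may also depend on a parameter $\e$. Neither depends
on $h$ or on a control.

\subsection{The Markovian case}

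For $\alpha\in\cA$, let $X^\alpha$ solve
\[
X^\alpha_t=\int_0^t\mu(\theta^\alpha_s)\,ds+\int_0^t\sigma(\theta^\alpha_s)\,dB_s,
\qquad\text{where}\quad \theta^\alpha_s:=(s,\alpha_s,X^\alpha_s).
\]
With $R^\alpha_t:=\exp(-\int_0^t r(\theta^\alpha_s)\,ds)$, the reward of
$\alpha$ is
\[
J(\alpha):=\E\Big[\int_0^T R^\alpha_t f(\theta^\alpha_t)\,dt
+R^\alpha_T\,g(X^\alpha_T)\Big].
\]
The hypotheses are those of \cite[Theorem 2.6]{HLR}.

\begin{assum}\label{ass}
The function $c:=(\mu,\sigma,f,r)$ from $[0,T]\times A\times\R^d$ to
$\R^d\times\R^{d\times m}\times\R\times\R$ is bounded, and continuous in the
control variable. For some $\delta_0\in(0,1]$, uniformly in the other variables,
\begin{itemize}
\item $c$ is $\delta_0$-H\"older in $t$;
\item $\mu,\sigma$ are Lipschitz in $x$, and $f,r$ are $\delta_0$-H\"older in $x$.
\end{itemize}
The function $g:\R^d\to\R$ is bounded and continuous.
\end{assum}

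In particular, $c$ is jointly continuous. For $\alpha\in\cA$ and
$\varphi\in\cU$, the penalized payoff is
\begin{equation}\label{Phi}
\Phi^{\alpha,\varphi}:=R^\alpha_T\,g(X^\alpha_T)
+\int_0^T R^\alpha_t f(\theta^\alpha_t)\,dt
-\int_0^T R^\alpha_t\,\varphi_t(X^\alpha)^\intercal\sigma(\theta^\alpha_t)\,dB_t .
\end{equation}
Set
\[
u_0:=\sup_{\alpha\in\cA}J(\alpha),\qquad
u_0^h:=\sup_{\alpha\in\cA_h}J(\alpha),\qquad
v^h:=\inf_{\varphi\in\cU}\E\Big[\max_{a\in\cD_h}\Phi^{a,\varphi}\Big].
\]
The goal, reached in Theorem \ref{thm:main}, is to show that $v^h\to u_0$.

\bigskip

We start with the recursion. Let $0<h\le\e\le1$. Consider the lattice
$\Lambda:=(h/\sqrt d)\,\mathbb Z^d$ and its finite, nonempty subsets
\[
\Lambda(x):=\{y\in\Lambda:\ |y-x|\le2\e\},\qquad x\in\R^d.
\]
Let $[x]\in\Lambda$ and $[b]\in N^h$ be nearest points to $x\in\R^d$ and
$b\in A$, so that $|x-[x]|\le h$ and $|b-[b]|\le h$. Here and below, ties are
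broken by a fixed enumeration, which makes all choices Borel. For
$\theta\in[0,T]\times A\times\R^d$, one time step with the coefficients frozen
at $\theta$ is described by
\[
P_i^\theta w(x):=\int_0^{\Delta_i}e^{-r(\theta)s}f(\theta)\,ds
+e^{-r(\theta)\Delta_i}\,
\E\big[w\big(x+\mu(\theta)\Delta_i+\sigma(\theta)B_{\Delta_i}\big)\big].
\]
Define
\begin{equation}\label{rec}
V_n(x):=\max_{y\in\Lambda(x)}g(y),\qquad
V_i(x):=\max_{b\in N^h,\ y\in\Lambda(x)}P_i^{(t_i,b,y)}V_{i+1}(x)\quad(i<n).
\end{equation}
These functions are Borel. They are bounded by a constant $C$, because
$\|V_i\|_\infty\le e^{C\Delta_i}(\|V_{i+1}\|_\infty+C\Delta_i)$. Let $K_\e$ be a
smooth probability density supported in $\{|z|\le\e\}$, and put
\[
W_i:=V_i*K_\e,\qquad
\varphi^{\e,h}_t(\omega):=\partial_xW_{i+1}(\omega_t)
\quad\text{for }t\in[t_i,t_{i+1}).
\]
Differentiating the kernel shows that
\begin{equation}\label{bounds}
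W_i\text{ and its derivatives up to order three are bounded by }C_\e.
\end{equation}
In particular $\varphi^{\e,h}\in\cU$.

The two lemmas below concern the single number $W_0(0)$, which depends on $\e$
and $h$. The first shows that it nearly dominates every payoff penalized by
$\varphi^{\e,h}$.

\begin{lem}\label{lem:up}
For fixed $\e$ and $\alpha\in\cA$,
\[
\lim_{h\to0}\E\Big[\big(\Phi^{\alpha,\varphi^{\e,h}}-W_0(0)\big)^+\Big]=0.
\]
\end{lem}

\begin{proof}
Fix $x\in\R^d$ and $b\in A$, and let $\theta=(t_i,[b],[x])$. If $|z|\le\e$, then
$[x]\in\Lambda(x-z)$. Hence $V_i(x-z)\ge P_i^\theta V_{i+1}(x-z)$ and
$V_n(x-z)\ge g([x])$. Integrate against $K_\e(z)\,dz$. As $\theta$ does not
depend on $z$, Fubini's theorem gives
\begin{equation}\label{key}
W_i(x)\ge P_i^{(t_i,[b],[x])}W_{i+1}(x),\qquad W_n(x)\ge g([x]).
\end{equation}
Write
\[
H^\theta w:=f(\theta)-r(\theta)w+\mu(\theta)\cdot\partial_xw
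+\tfrac12\mathrm{Tr}\big(\sigma\sigma^\intercal(\theta)\,\partial^2_{xx}w\big).
\]
The increment $\xi=\mu(\theta)\Delta_i+\sigma(\theta)B_{\Delta_i}$ satisfies
$\E\xi=\mu(\theta)\Delta_i$,
$\E\xi\xi^\intercal=\sigma\sigma^\intercal(\theta)\Delta_i+O(\Delta_i^2)$ and
$\E|\xi|^3\le C\Delta_i^{3/2}$. So Taylor's formula and \eqref{bounds} give
$|P_i^\theta W_{i+1}-W_{i+1}-\Delta_iH^\theta W_{i+1}|\le C_\e\Delta_i^{3/2}$,
and \eqref{key} yields
\begin{equation}\label{taylor}
\frac{W_{i+1}(x)-W_i(x)}{\Delta_i}
\le-H^{(t_i,[b],[x])}W_{i+1}(x)+C_\e\sqrt h
\qquad\text{for all }x\in\R^d,\ b\in A.
\end{equation}

Now drop the superscripts on $X^\alpha$, $R^\alpha$, $\theta^\alpha$ and
$\varphi^{\e,h}$. For $t\in[t_i,t_{i+1})$ let
\[
\bar\theta_t:=(t_i,[\alpha_t],[X_{t_i}]),\qquad
D_t:=\sqrt h+|X_t-X_{t_i}|+|c(\theta_t)-c(\bar\theta_t)|.
\]
Apply It\^o's formula to $R_tW_{i+1}(X_t)$. Then use \eqref{taylor} with
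$x=X_{t_i}$ and $b=\alpha_t$ for each $t$, and finally \eqref{bounds} and
$|R_t-R_{t_i}|\le Ch$. With all integrals taken over $[t_i,t_{i+1}]$, this gives
\begin{align}
&R_{t_{i+1}}W_{i+1}(X_{t_{i+1}})-R_{t_i}W_i(X_{t_i})
+\int R_tf(\theta_t)\,dt-\int R_t\varphi_t(X)^\intercal\sigma(\theta_t)\,dB_t
\notag\\
&\quad=R_{t_i}(W_{i+1}-W_i)(X_{t_i})+\int R_tH^{\theta_t}W_{i+1}(X_t)\,dt
\label{ito}\\
&\quad\le\int\Big(R_tH^{\theta_t}W_{i+1}(X_t)
-R_{t_i}H^{\bar\theta_t}W_{i+1}(X_{t_i})+C_\e\sqrt h\Big)dt
\ \le\ C_\e\int D_t\,dt.\notag
\end{align}
Summing over $i$ and using $W_n(X_T)\ge g([X_T])$, we obtain
\begin{equation}\label{pathwise}
\Phi^{\alpha,\varphi}-W_0(0)\le C\,|g(X_T)-g([X_T])|+C_\e\int_0^TD_t\,dt .
\end{equation}
We have $\E|X_t-X_{t_i}|\le C\sqrt h$. Moreover, as $h\to0$, $[X_T]\to X_T$ and
$\bar\theta_t\to\theta_t$ along every continuous path of $X$. Since $g$ and $c$
are bounded and continuous, the right-hand side of \eqref{pathwise} tends to $0$
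in $L^1$ by dominated convergence.
\end{proof}

The second lemma shows that a piecewise constant control earns nearly $W_0(0)$.

\begin{lem}\label{lem:low}
There is a function $\rho$ with $\lim_{\e\to0}\rho(\e)=0$ such that
\[
W_0(0)\le u_0^h+\rho(\e)\qquad\text{whenever }0<h\le\e\le1.
\]
\end{lem}

\begin{proof}
Since $W_0(0)$ is an average of $V_0$ over $\{|x|\le\e\}$, some point $x_0$ of
this ball has $V_0(x_0)\ge W_0(0)$. We follow the maximizers of \eqref{rec},
starting from $Y_0:=x_0$. Given $Y_{t_i}$, let $(b_i,y_i)$ attain the maximum
defining $V_i(Y_{t_i})$, and on $[t_i,t_{i+1})$ set
\[
\alpha_t:=b_i,\quad \hat y_t:=y_i,\quad \hat\theta_t:=(t_i,b_i,y_i),\quad
dY_t=\mu(\hat\theta_t)\,dt+\sigma(\hat\theta_t)\,dB_t .
\]
Let $\hat y_T:=y_n$ attain the maximum defining $V_n(Y_T)$, and put
$\hat R_t:=\exp(-\int_0^tr(\hat\theta_s)\,ds)$. Then $\alpha\in\cA_h$. By the
independence of Brownian increments,
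\begin{equation}\label{onestep}
\hat R_{t_i}V_i(Y_{t_i})=\E\Big[\int_{t_i}^{t_{i+1}}\hat R_tf(\hat\theta_t)\,dt
+\hat R_{t_{i+1}}V_{i+1}(Y_{t_{i+1}})\,\Big|\,\mathcal F_{t_i}\Big],
\end{equation}
and therefore
\begin{equation}\label{value}
W_0(0)\le V_0(x_0)
=\E\Big[\int_0^T\hat R_tf(\hat\theta_t)\,dt+\hat R_T\,g(\hat y_T)\Big].
\end{equation}

It remains to compare the right-hand side with $J(\alpha)$. Let $X:=X^\alpha$
and $q(t):=\E\sup_{s\le t}|X_s-Y_s|^2<\infty$. We have $|Y_{t_i}-y_i|\le2\e$,
and $\E|Y_t-Y_{t_i}|^2\le Ch$ on $[t_i,t_{i+1})$. Hence
\begin{equation}\label{near}
\E|X_t-\hat y_t|^2\le C\big(q(t)+\e\big),\qquad t\in[0,T].
\end{equation}
The triples $\theta^\alpha_t$ and $\hat\theta_t$ have the same control
component. Assumption \ref{ass} and Doob's inequality thus give
\[
q(t)\le C\e^2+C\int_0^t\big(h^{2\delta_0}+\E|X_s-\hat y_s|^2\big)ds
\le C\e^{\delta_0}+C\int_0^tq(s)\,ds .
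\]
By Gronwall's lemma and \eqref{near}, both $q(t)$ and $\E|X_t-\hat y_t|^2$ are
at most $C\e^{\delta_0}$. As $f,r,g$ are bounded and $f,r$ are H\"older in
$(t,x)$, it follows from \eqref{value} that
\begin{align*}
W_0(0)-J(\alpha)
&\le C\int_0^T\big(h^{\delta_0}+\E|X_t-\hat y_t|^{\delta_0}\big)dt
+C\,\E|g(X_T)-g(\hat y_T)|\\
&\le C\e^{\delta_0^2/2}+C\,\E|g(X_T)-g(\hat y_T)|.
\end{align*}
Finally $\E|X_T|^2\le C$, so Chebyshev's inequality gives, for all $L,\eta>0$,
\[
\E|g(X_T)-g(\hat y_T)|\le\sup_{|x|\le L,\ |y-x|\le\eta}|g(x)-g(y)|
+\frac{C}{L^2}+\frac{C\e^{\delta_0}}{\eta^2}.
\]
This bound does not involve $h$. It becomes arbitrarily small on choosing first
$L$ large, then $\eta$ small, then $\e$ small. Since $J(\alpha)\le u_0^h$, the
lemma follows.
\end{proof}

We can now prove the duality theorem of \cite{HLR}.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, we have $u_0^h\le v^h\le u_0$ for every $h>0$, and
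\[
u_0=\lim_{h\to0}u_0^h=\lim_{h\to0}v^h.
\]
\end{thm}

\begin{proof}
The stochastic integral in \eqref{Phi} has a bounded integrand, so
$J(\alpha)=\E\,\Phi^{\alpha,\varphi}$ for all $\alpha\in\cA$ and
$\varphi\in\cU$. Let $\alpha\in\cA_h$ and $a\in\cD_h$. By pathwise uniqueness,
$X^\alpha=X^a$ up to the stopping time at which $\alpha$ and $a$ first differ.
Hence $\Phi^{\alpha,\varphi}=\Phi^{a,\varphi}$ a.s.\ on $\{\alpha=a\}$. These
finitely many events cover the sample space, so
$J(\alpha)\le\E\max_{a\in\cD_h}\Phi^{a,\varphi}$. This proves $u_0^h\le v^h$.

Fix $\e$. By Lemmas \ref{lem:up} and \ref{lem:low}, for every $\alpha\in\cA$,
\begin{equation}\label{both}
\Phi^{\alpha,\varphi^{\e,h}}\le u_0^h+\rho(\e)+Z^{\alpha,h},
\qquad\text{where }Z^{\alpha,h}\ge0\text{ and }\lim_{h\to0}\E Z^{\alpha,h}=0.
\end{equation}
Taking expectations gives $J(\alpha)\le\liminf_{h\to0}u_0^h+\rho(\e)$. As
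$\alpha$ and $\e$ are arbitrary and $u_0^h\le u_0$, we get $u_0^h\to u_0$.

Now fix a mesh $\ell>0$, and maximize \eqref{both} over the finite set
$\cD_\ell\subset\cA$ before taking expectations:
\[
v^\ell\le\E\Big[\max_{a\in\cD_\ell}\Phi^{a,\varphi^{\e,h}}\Big]
\le u_0+\rho(\e)+\sum_{a\in\cD_\ell}\E Z^{a,h}.
\]
Letting $h\to0$ and then $\e\to0$ gives $v^\ell\le u_0$.
\end{proof}

Two remarks relate this argument to the original one.

\begin{rem}
The theorem gives $0\le u_0-v^h\le u_0-u_0^h$. As in \cite{HLR}, any rate of
convergence for $u_0^h$ is therefore inherited by $v^h$. For rates of
approximation by piecewise constant controls under stronger assumptions, see
\cite{K1,JPR}.
\end{rem}

\begin{rem}
Shaking is not an extra cost of our approach. The arXiv version of \cite{HLR}
applies the result of \cite{K2} to the mollified value function itself, but this
need not be a supersolution. For example, take $d=1$, $\mu=\sigma=r=g=0$ and
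$f=\cos x$. The value function is $u=(T-t)\cos x$, and any mollification
$\tilde u$ of it by a probability density has
$-\partial_t\tilde u(t,0)<1=f(0)$. The supersolutions in that proof should be
taken, as in \cite{K2}, from a control problem with shaken coefficients.
\end{rem}

\section{Two extensions}\label{sec:ext}

\subsection{The non-Markovian case}

Equip $\Omega^d$ with the supremum norm $\|\cdot\|$. We now let the coefficients
and the payoff depend on the path. In the definitions of $X^\alpha$, $J$ and
$\Phi$, take $\theta^\alpha_t:=(t,\alpha_t,X^\alpha_{t\wedge\cdot})$ and replace
$g(X^\alpha_T)$ by $g(X^\alpha)$.

\begin{assum}\label{ass:path}
Assumption \ref{ass} holds with the variable $x$ ranging over $\Omega^d$, and
$g:\Omega^d\to\R$ is uniformly continuous.
\end{assum}

Section 3.1 of \cite{HLR} treats the case where $f=r=0$ and $\mu,\sigma$ do not
depend on the path. As is done there, following Ekren, Touzi \& Zhang
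\cite{ETZ}, we regard the past of the path as a frozen parameter.

\begin{thm}
Under Assumption \ref{ass:path}, the conclusions of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
For $y_0,\dots,y_i\in\Lambda$, let $\Gamma(y_0,\dots,y_i)\in\Omega^d$ be the
linear interpolation of $(0,0),(t_1,y_1),\dots,(t_i,y_i)$, kept constant after
$t_i$. Give $V_i$ a parameter $\pi\in\Lambda^i$, empty when $i=0$, which records
the lattice points chosen so far:
\begin{align*}
V_n(\pi;x)&:=\max_{y\in\Lambda(x)}g\big(\Gamma(\pi,y)\big),\\
V_i(\pi;x)&:=\max_{b\in N^h,\ y\in\Lambda(x)}
P_i^{(t_i,b,\Gamma(\pi,y))}\big[V_{i+1}(\pi,y;\cdot)\big](x).
\end{align*}
Set $W_i(\pi;\cdot):=V_i(\pi;\cdot)*K_\e$ and, for $t\in[t_i,t_{i+1})$,
\[
\varphi^{\e,h}_t(\omega):=
\partial_xW_{i+1}\big([\omega_{t_0}],\dots,[\omega_{t_i}];\omega_t\big).
\]
The bounds \eqref{bounds} are uniform in $\pi$. It suffices to check the two
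lemmas, since the proof of Theorem \ref{thm:main} then applies unchanged.

In Lemma \ref{lem:up}, the same derivation gives \eqref{key} and \eqref{taylor}
with $W_i(\pi;\cdot)$, $W_{i+1}(\pi,[x];\cdot)$ and $\Gamma(\pi,[x])$ in place
of $W_i$, $W_{i+1}$ and $[x]$. Use them with
$\pi=\pi_i:=([X_{t_0}],\dots,[X_{t_{i-1}}])$. The parameter $\pi_{i+1}$ is
$\mathcal F_{t_i}$-measurable and takes countably many values, so It\^o's
formula applies to $W_{i+1}(\pi_{i+1};\cdot)$ on $[t_i,t_{i+1}]$. We obtain
\eqref{pathwise} with each $[X_{t_i}]$ replaced by $\Gamma(\pi_{i+1})$. If $t_i$
is the last grid point not exceeding $t\in[0,T]$, then
$\|\Gamma(\pi_{i+1})-X_{t\wedge\cdot}\|\to0$ as $h\to0$. Dominated convergence
applies as before.

In Lemma \ref{lem:low}, let $(b_i,y_i)$ attain
$V_i(y_0,\dots,y_{i-1};Y_{t_i})$, and choose $y_n$ likewise. Use
$\Gamma(y_0,\dots,y_i)$ in place of $y_i$ in the definitions of $\hat y$ and
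$\hat\theta$. Then \eqref{value} holds. Let
$M:=\max_i\sup_{t_i\le s\le t_{i+1}}|Y_s-Y_{t_i}|$. Doob's inequality gives
$\E M^4\le C\sum_i\Delta_i^2\le Ch$, and
$\|Y_{t\wedge\cdot}-\hat y_t\|\le2M+2\e$. So \eqref{near} becomes
\[
\E\|X_{t\wedge\cdot}-\hat y_t\|^2\le C\big(q(t)+\sqrt\e\big).
\]
The remaining estimates hold with $\sqrt\e$ in place of $\e$. In the last one we
take $L=\infty$, as $g$ is uniformly continuous.
\end{proof}

\subsection{American payoffs}

We return to Assumption \ref{ass} and let the controller also choose a stopping
time $\tau\le T$. Write $\Phi^{\alpha,\varphi}_t$ for \eqref{Phi} with $T$
replaced by $t$, and redefine
\[
u_0:=\sup_{\alpha\in\cA,\,\tau}\E\,\Phi^{\alpha,0}_\tau,\quad
u_0^h:=\sup_{\alpha\in\cA_h,\,\tau}\E\,\Phi^{\alpha,0}_\tau,\quad
v^h:=\inf_{\varphi\in\cU}\E\Big[\max_{a\in\cD_h}\sup_{t\le T}\Phi^{a,\varphi}_t\Big].
\]
Section 3.2 of \cite{HLR} treats the case where $f=r=0$, the control is the pair
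$(\mu,\sigma)$ itself, $g$ is uniformly continuous and the partitions are nested.

\begin{thm}
Under Assumption \ref{ass}, the conclusions of Theorem \ref{thm:main} hold for
these values.
\end{thm}

\begin{proof}
Keep $V_n$, and add the option of stopping to the recursion:
\[
V_i(x):=V_n(x)\vee\max_{b\in N^h,\ y\in\Lambda(x)}P_i^{(t_i,b,y)}V_{i+1}(x).
\]
Then \eqref{bounds}, \eqref{key} and \eqref{taylor} remain true, and now
$W_i(x)\ge g([x])$ for every $i$.

For $t\in[t_j,t_{j+1}]$, sum \eqref{ito} over $i<j$ and add the same It\^o
identity on $[t_j,t]$. This last piece contributes at most $C_\e h$, by
\eqref{bounds} and \eqref{taylor}. Hence
\[
\sup_{t\le T}\Phi^{\alpha,\varphi^{\e,h}}_t-W_0(0)
\le C\sup_{t\le T,\ |y-X_t|\le h}|g(X_t)-g(y)|+C_\e h+C_\e\int_0^TD_t\,dt .
\]
Each path of $X$ is bounded, so the right-hand side again tends to $0$ in $L^1$.
Thus Lemma \ref{lem:up} holds with $\sup_t\Phi_t$ in place of $\Phi$.

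For Lemma \ref{lem:low}, construct $Y$ and $\alpha$ on $[0,T]$ from the
maximizers over $(b,y)$ as before. Let $\tau$ be the first $t_i$ with
$V_i(Y_{t_i})=V_n(Y_{t_i})$. Identity \eqref{onestep} holds on $\{\tau>t_i\}$.
So \eqref{value} holds with $T$ replaced by $\tau$, and $\hat y_T$ by a maximizer
$y^*$ of $g$ on $\Lambda(Y_\tau)$. We have $\E|X_\tau|^2\le C$ and
$\E|X_\tau-y^*|^2\le2q(T)+8\e^2\le C\e^{\delta_0}$. The same estimates therefore
give $W_0(0)\le\E\,\Phi^{\alpha,0}_\tau+\rho(\e)\le u_0^h+\rho(\e)$.

By optional stopping,
$\E\,\Phi^{\alpha,0}_\tau=\E\,\Phi^{\alpha,\varphi}_\tau
\le\E\sup_t\Phi^{\alpha,\varphi}_t$ for all $\alpha,\tau,\varphi$. The proof of
Theorem \ref{thm:main} now applies with $\sup_t\Phi_t$ in place of $\Phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdF} P. Bank and F. de Feo, \emph{Duality methods in stochastic optimal
control}, arXiv:2602.17823 (2026).

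\bibitem{BJ} G. Barles and E. R. Jakobsen, \emph{On the convergence rate of
approximation schemes for Hamilton--Jacobi--Bellman equations}, M2AN Math.
Model. Numer. Anal. 36 (2002), 33--54.

\bibitem{DB} M. H. A. Davis and G. Burstein, \emph{A deterministic approach to
stochastic optimal control with application to anticipative control},
Stochastics Stochastics Rep. 40 (1992), 203--256.

\bibitem{DFG} J. Diehl, P. K. Friz and P. Gassiat, \emph{Stochastic control with
rough paths}, Appl. Math. Optim. 75 (2017), 285--315.

\bibitem{ETZ} I. Ekren, N. Touzi and J. Zhang, \emph{Viscosity solutions of fully
nonlinear parabolic path dependent PDEs: Part II}, Ann. Probab. 44 (2016),
2507--2553.

\bibitem{HLR} P. Henry-Labord\`ere, C. Litterer and Z. Ren, \emph{A dual
algorithm for stochastic control problems: Applications to uncertain volatility
models and CVA}, SIAM J. Financial Math. 7 (2016), 159--182; arXiv:1504.06146.

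\bibitem{JPR} E. R. Jakobsen, A. Picarelli and C. Reisinger, \emph{Improved order
$1/4$ convergence for piecewise constant policy approximation of stochastic
control problems}, Electron. Commun. Probab. 24 (2019), no. 59, 1--10.

\bibitem{K1} N. V. Krylov, \emph{Approximating value functions for controlled
degenerate diffusion processes by using piece-wise constant policies}, Electron.
J. Probab. 4 (1999), no. 2, 1--19.

\bibitem{K2} N. V. Krylov, \emph{On the rate of convergence of finite-difference
approximations for Bellman's equations with variable coefficients}, Probab.
Theory Related Fields 117 (2000), 1--16.

\bibitem{R} L. C. G. Rogers, \emph{Pathwise stochastic optimal control}, SIAM J.
Control Optim. 46 (2007), 1116--1132.

\end{thebibliography}

\end{document}
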